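# Keeping Inflation Down: Convergence and Termination of the Inflation Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three parties each announce a sign, and each pair of them shares an independent source of randomness. Which joint distributions can they produce? The inflation hierarchy approaches such questions through linear programs. Navascués and Wolfe proved that its $n$-th level has error $O(1/\sqrt n)$, and asked whether some finite level is always exact. How good is the hierarchy really?

We prove that its error is $O(1/n)$ in every network, and that this rate is optimal, already for the three parties above. We also determine exactly which networks have an exact finite level, for sources shared by any number of parties and for all finite alphabets. The upper bound comes from cutting each source into slices and giving the slices new weights.

## 1 Introduction

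Suppose that Alma and Boris both observe one random variable. They can then produce any joint distribution of outputs. Now add Cleo, who shares a second, independent variable with Boris. The outputs of Alma and Cleo must be independent, and this is the only restriction.

Matters change when Alma and Cleo share a third variable, closing a triangle. Ask each party for a sign, and require the product of the three signs to be $+1$. This is easily arranged: every source carries a sign, and every party multiplies the two signs that it sees. If the sources have means $a,b,c$, the outputs have means $ab,bc,ca$. These cannot all be negative, and we will see that no other strategy makes them so.

A general way to detect such impossibilities is *inflation* [13]. If a strategy existed, we could draw $n$ copies of each source and record each party's answer to every combination of copies. The resulting random table would be symmetric, and its diagonal would hold $n$ independent samples of the target distribution. Whether such a table exists is a linear program, the *test of order $n$*.

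> **Fooling the test.** How far from every achievable distribution can a distribution be, if it passes the test of order $n$?

The natural way to turn a table into a strategy is to let every source pick one of its $n$ copies uniformly. This gives error $O(1/\sqrt n)$ [8]. As that is the usual size of a sampling error, one might expect it to be the answer.

The answer is in fact $\Theta(1/n)$. Uniform weights are the wrong choice, and better weights remove the leading error.

### 1.1 Our results

We consider arbitrary networks with $L$ independent sources and $D$ possible joint outcomes. We write $\mathrm{err}_n$ for the worst error of the test of order $n$, in total variation distance.

> **Question.** How fast does $\mathrm{err}_n$ tend to zero, and for which networks does it reach zero?

Our first result (Theorem 2) is that $\mathrm{err}_n\le 216\,LD/n$. Up to the constant, this is the square of the bound $O(\sqrt{LD/n})$ that follows from [8].

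The proof starts from the slicing argument of Brice, Henzinger and Thejaswini [3]. A strategy is linear in each source separately, so it can be rebuilt from its slices with new weights. They use this freedom to simplify a strategy while preserving its payoffs. We use it to correct a strategy whose distribution is slightly wrong. The weights of all sources must then be chosen together, and we obtain them from a matching polynomial.

Our second result (Theorem 13) answers the termination question of [8] for every network. Call two parties *adjacent* if they share a source. Say that $b$ *dominates* $a$ if $N[a]\subseteq N[b]$, where $N[\cdot]$ is the closed neighbourhood. Some finite order is exact if and only if the network is *tame*, meaning that:

- **(T1)** every set of pairwise adjacent parties shares a source;
- **(T2)** among any two distinct non-adjacent parties, one is dominated by all their common neighbours.

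For every other network, $\mathrm{err}_n=\Theta(1/n)$ once the alphabets have at least $74$ letters. Two letters suffice if the network contains a cycle, in the sense of Section 4. In the remaining cases, the bounds we obtain are $\Omega(1/n^2)$ and $O(1/n)$.

### 1.2 Motivation

Networks of independent sources, also called correlation scenarios [6], are studied in several fields.

**Causal inference.** Here the sources are latent variables, and an infeasible test refutes a causal hypothesis. Wolfe, Spekkens and Fritz introduced inflation for this purpose [13], and Navascués and Wolfe proved its completeness [8]. Our bound lowers the order that guarantees accuracy $\varepsilon$ from $O(1/\varepsilon^2)$ to $O(1/\varepsilon)$. The size of the linear program is exponential in a power of that order.

**Quantum networks.** Inflation is a standard tool for showing that correlations have no classical explanation [11]. Our lower bounds use three ideas from this area: the bilocal inequality [2], the rigidity of parity strategies [1], and Fritz's use of perfect agreement between parties [6].

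We also recall a 2026 manuscript, we believe by W. Blair, on binary outputs and sources shared by two parties. As we remember it, it shows that termination holds exactly for forests of double stars, using parity and bilocal witnesses. It leaves the error for the triangle between $\Omega(1/n)$ and $O(1/\sqrt n)$. We could not verify this recollection and do not rely on it. We claim no priority for that special case, or for Lemmas 5 and 6 and the use of imaginary biases in them.

**Randomness as a resource.** Before [3], Rosset, Gisin and Wolfe [10] used Carathéodory's theorem to bound the number of values that a source needs. Uchibori, Zheng, Anshu and Sikora [12] give approximate versions. These results start from a valid strategy, whereas we start only from a solution of the relaxation.

### 1.3 Structure of the paper

Section 2 fixes the model. Section 3 proves the upper bound, beginning with a single source. Section 4 constructs distributions that fool the test, and Section 5 classifies the networks. Section 6 gives examples and a remaining question. Standard tools and one technical estimate are in the appendices.

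## 2 Definitions

We write $[n]=\{1,\dots,n\}$. The distance between two distributions is $\max_E|P(E)-P'(E)|$. Logarithms are natural.

### 2.1 Networks and strategies

**Definition (Network).** A *network* $\mathcal N$ consists of a finite set $V$ of *parties* and a list of $L$ nonempty subsets of $V$, called *sources*, which cover $V$. Each party has a finite alphabet with at least two letters. We write $\Omega$ for the product of the alphabets, and $D=|\Omega|$.

The *graph* of $\mathcal N$ joins two distinct parties when some source contains both.

**Definition (Strategy).** A *strategy* attaches independent random variables to the sources. Each party outputs a measurable function of the variables of the sources that contain it. A distribution on $\Omega$ is *compatible* if some strategy produces it.

A source may carry several independent variables, so private randomness adds nothing. The following form of slicing is known [3, 10].

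**Lemma 1.** *Every compatible distribution has a strategy in which each source takes at most $D$ values. In particular, the compatible set is compact.*

*Proof.* Fixing the value of one source gives a conditional distribution on $\Omega$. The original distribution is an average of these, so it lies in their convex hull. By Carathéodory's theorem, it is a convex combination of at most $D$ of them. Give the corresponding values those weights, and repeat for each source. The compatible set is therefore a finite union of continuous images of products of simplices. ∎

### 2.2 Tables and inflation

A *table* $T$ of order $n$ prescribes an output for each party and each choice of indices in $[n]$ for that party's sources. An *entry* $e\in[n]^L$ thus determines an outcome $T(e)\in\Omega$.

**Definition (Inflation test [8]).** A distribution $P$ *passes order $n$* if there is a random table such that:

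1. its law is unchanged when the indices of any one source are permuted;
2. the diagonal outcomes $T(i,\dots,i)$, for $i\in[n]$, are independent with law $P$.

We let $\mathrm{err}_n(\mathcal N)$ be the supremum, over such $P$, of the distance from $P$ to the compatible set.

Compatible distributions pass every order, and $\mathrm{err}_n$ is non-increasing. By Lemma 1, the test of order $n$ is exact if and only if $\mathrm{err}_n=0$.

### 2.3 Slices and matchings

A *slice* is a pair $(s,i)$ of a source and an index. We write $\mathcal S=[L]\times[n]$, and identify an entry $e$ with its set of $L$ slices $(s,e_s)$.

Given probability vectors $w_1,\dots,w_L$ on $[n]$, a table defines the compatible distribution
$$P_{T,w}(o)=\sum_{e:\,T(e)=o}\ \prod_{s=1}^L w_s(e_s).$$

A *matching* is a set of pairwise disjoint entries. Permuting indices moves any matching onto the diagonal. Hence, in a table witnessing that $P$ passes the test, **the outcomes along every matching are independent with law $P$**.

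## 3 Weigh each slice to cut the price

Fix a distribution $P$ that passes order $n$, and a random table witnessing this. Let
$$H=\{\theta\in\mathbb R^\Omega:\langle\theta,P\rangle=0\}.$$
We look for a table and weights such that $\langle\varphi,P_{T,w}\rangle$ is small for all $\varphi\in H$. The plan is to express these quantities as the derivatives of one function, and then find a point where that function is almost flat.

### 3.1 A single source

When $L=1$, a table is a list of $n$ samples. Consider
$$M_\theta=\prod_{i=1}^n\bigl(1+\theta(T(i))\bigr),\qquad\theta\in H.$$
For small $\theta$, this function has three useful properties.

- Its expectation is $1$ for every $\theta$.
- Its logarithm is concave in $\theta$.
- The derivative of $\log M_\theta$ in direction $\varphi$ is proportional to $\langle\varphi,P_{T,w}\rangle$, where $w(i)\propto 1/(1+\theta(T(i)))$.

At a critical point, these weights reproduce $P$ exactly. They are the weights of Owen's empirical likelihood [9].

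Expanding the product gives a sum over sets of samples. With several sources we sum over matchings instead. The first property then holds exactly, and the other two hold up to errors that we can afford.

### 3.2 General networks

**Theorem 2.** *If $P$ passes order $n$, there are a table $T$ and weights $w$ such that $P_{T,w}$ is within distance $216\,LD/n$ of $P$.*

*Proof.* Put $\eta=1/(12L)$ and $\Theta=\{\theta\in H:\|\theta\|_\infty\le\eta\}$. This is a convex body in $H$, of dimension $d=D-1$.

**The matching polynomial.** For a table $T$ and $\theta\in H$, set
$$x_e=\frac{\theta(T(e))}{n^{L-1}},\qquad M_\theta=\sum_{\text{matchings }\mu}\ \prod_{e\in\mu}x_e .$$
The empty matching contributes $1$. Every other term is a product of independent variables of mean zero. Thus
$$\mathbb E\,M_\theta=1\qquad\text{for all }\theta\in H.\tag{1}$$

**A concave substitute.** Let $Y=[-1/L,1/L]^{\mathcal S}$. For $y\in Y$ and a set $e$ of slices, write $y(e)=\sum_{u\in e}y_u$. Define
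$$\Phi(\theta)=\min_{y\in Y}\Bigl[\sum_e x_e\exp(y(e))+\sum_{u\in\mathcal S}\bigl(\exp(y_u)-1-y_u\bigr)\Bigr].\tag{2}$$
As a minimum of affine functions of $\theta$, the function $\Phi$ is concave. It is a free energy of the kind used in belief propagation [14].

**Proposition 3 (Appendix B).** *For every table and every $\theta\in\Theta$, the minimiser $y^*$ in (2) is unique, $M_\theta>0$, and $|\log M_\theta-\Phi(\theta)|\le 1/2$.*

Give the slices the weights $w_s(i)\propto\exp(y^*_{(s,i)})$. By Danskin's theorem, $\Phi$ is differentiable at $\theta$, with
$$\Phi'(\theta)[\varphi]=n^{1-L}\sum_e\varphi(T(e))\exp(y^*(e))=n\,\kappa\,\langle\varphi,P_{T,w}\rangle,\tag{3}$$
where
$$\kappa=\prod_s\Bigl(\frac1n\sum_i\exp(y^*_{(s,i)})\Bigr)\ge\frac13 .$$

**Choosing the table.** By (1), the random variable $\int_\Theta M_\theta\,d\theta-2^d\int_{\Theta/2}M_\theta\,d\theta$ has mean zero. Fix a table for which it is at most zero. Proposition 3 gives
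$$\int_\Theta\exp\Phi\ \le\ \exp(1)\,2^d\int_{\Theta/2}\exp\Phi.\tag{4}$$

Let $\theta_1$ maximise $\Phi$ on $\Theta$, let $\theta_0$ maximise it on $\Theta/2$, and put $\Delta=\Phi(\theta_1)-\Phi(\theta_0)$. For $\theta\in\Theta/2$, concavity gives
$$\Phi\Bigl(\frac{\theta+\theta_1}{2}\Bigr)\ge\Phi(\theta)+\frac\Delta2 .$$
The map $\theta\mapsto(\theta+\theta_1)/2$ sends $\Theta/2$ into $\Theta$ and multiplies volumes by $2^{-d}$. Therefore
$$\int_\Theta\exp\Phi\ \ge\ 2^{-d}\exp(\Delta/2)\int_{\Theta/2}\exp\Phi.$$
Comparing with (4), we obtain $\Delta\le 2+4d\log2<3D$. This bound does not depend on $n$.

**Choosing the weights.** Let $\lambda=6D/\eta$, and let $\theta$ maximise $\Phi(\theta)-\lambda\|\theta-\theta_0\|_\infty$ on $\Theta$. Comparison with $\theta_0$ gives
$$\|\theta-\theta_0\|_\infty\le\Delta/\lambda<\eta/2 .$$
So $\theta$ is interior to $\Theta$. Its maximality then implies $\Phi'(\theta)[\varphi]\le\lambda\|\varphi\|_\infty$ for all $\varphi\in H$. Let $w$ be the weights associated with this $\theta$.

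**Conclusion.** For an event $E$, take $\varphi=\mathbf 1_E-P(E)$. It lies in $H$ and has norm at most $1$. By (3),
$$P_{T,w}(E)-P(E)\le\frac{3\lambda}{n}=\frac{216\,LD}{n}.$$
The same holds for the complement of $E$, which proves the theorem. ∎

By Lemma 1, the resulting strategy can then be reduced to $D$ slices per source.

## 4 Complex weights and lower bounds

To fool the test we reweight slices again, this time with complex numbers. We treat cycles and the path on five parties, and then transfer the results to larger networks.

### 4.1 From complex weights to tables

Take a strategy whose sources are uniform on finite sets, and let $O$ be its outcome. For at most three sources $s$, choose a complex function $\chi_s$ of the value of $s$, with $|\chi_s|=1$ and $\mathbb E\chi_s=0$. Define
$$P_\varepsilon(o)=\mathbb E\Bigl[\mathbf 1_{O=o}\prod_s(1+\varepsilon\chi_s)\Bigr].$$
These numbers sum to $1$.

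**Lemma 4.** *Suppose that $P_\varepsilon$ is real. Then it is a distribution that passes order $n$ in each of the following cases:*

*(a) $\varepsilon=1/(6n)$;*

*(b) $n\ge4$, $\varepsilon=1/(100\sqrt n)$, and $\mathbb E[\chi_s\mid O]=0$ for each chosen $s$.*

*Proof.* Draw $n$ independent copies of every source, and let the strategy fill in the table. Write $\chi_{s,i}$ for the value of $\chi_s$ on copy $i$, and set $R=\prod_{s,i}(1+\varepsilon\chi_{s,i})$.

The function $\operatorname{Re}R$ is symmetric in the copies of each source and has mean $1$. Used as a density, it gives the diagonal $(o_1,\dots,o_n)$ the mass $\prod_iP_\varepsilon(o_i)$, because $P_\varepsilon$ is real. So it suffices to find a nonnegative density with the same properties.

In case (a), we have $|R-1|\le(1+\varepsilon)^{3n}-1<1$, and $\operatorname{Re}R$ itself is positive.

In case (b), use
$$W=\operatorname{Re}R+\frac1{24}\sum_s\ \sum_{\zeta\in\{\pm1,\pm\mathrm i\}}\Bigl[\prod_{i=1}^n\Bigl(1+\frac{\operatorname{Re}(\zeta\chi_{s,i})}{\sqrt n}\Bigr)-1\Bigr].$$
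Given the diagonal outcomes, the $n$ factors of each product are independent with mean $1$. Hence the added terms do not change the law of the diagonal. They are also symmetric.

It remains to check positivity. Let $h=\max_s|\sum_i\chi_{s,i}|/\sqrt{2n}$. We use the bound $|\log(1+z)-z|\le|z|^2$, valid for complex $|z|\le1/2$.

There are at most twelve products, and all are positive. For the maximising $s$ and a suitable $\zeta$, the product is at least $\exp(h-1)$. Moreover, $R=\exp(z)$ with
$$|z|\le3\varepsilon\sqrt{2n}\,h+3n\varepsilon^2\le h/20+0.001 .$$
Since $\operatorname{Re}R\ge2-\exp|z|$, we get
$$W\ge\tfrac32+\tfrac1{24}\exp(h-1)-\exp(h/20+0.001).$$
The subtracted term is smaller than the first term when $h\le6$, and smaller than the second when $h\ge6$. So $W>0$. ∎

### 4.2 Cycles

For $k\ge3$, the *$k$-cycle* has $k$ parties and $k$ sources. Party $j$ sees sources $j$ and $j+1$, modulo $k$.

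**Lemma 5.** *The $k$-cycle with binary outputs has $\mathrm{err}_n\ge10^{-5}/n$ for all $n\ge4$.*

*Proof.* Let the sources be signs $\sigma_1,\dots,\sigma_k$, and let party $j$ output $O_j=\sigma_j\sigma_{j+1}$. Take $\chi_s=\mathrm i\sigma_s$ for $s=1,2,3$. Flipping all signs preserves $O$ and sends $\chi_s$ to $-\chi_s=\overline{\chi_s}$. So $P_\varepsilon$ is real, and Lemma 4(b) applies.

Put $A=O_1$, $B=O_2$ and $C=O_3\cdots O_k$. Under $P_\varepsilon$ we have $ABC=1$, and each of $A,B,C$ has mean $-\varepsilon^2$.

Consider a strategy at distance $\delta$ from $P_\varepsilon$. After merging sources $3,\dots,k$, we can write its three signs as $A(\xi_1,\xi_2)$, $B(\xi_2,\xi_3)$ and $C(\xi_3,\xi_1)$, with $\xi_1,\xi_2,\xi_3$ independent. Draw independent copies $\xi_1',\xi_2'$, and set
$$f_1=A(\xi_1,\xi_2'),\qquad f_2=A(\xi_1',\xi_2)A(\xi_1',\xi_2'),\qquad f_3=B(\xi_2',\xi_3).$$
Except with probability $4\delta$, the identity $ABC=1$ holds at all four points of $\{\xi_1,\xi_1'\}\times\{\xi_2,\xi_2'\}\times\{\xi_3\}$. In that case, at $(\xi_1,\xi_2,\xi_3)$,
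$$C=f_3f_1,\qquad B=f_2f_3,\qquad A=f_1f_2 .$$

Fix $\xi_1',\xi_2'$ so that the failure probability is at most $4\delta$. The $f_j$ are now independent, with means $m_j$. Each of $m_1m_2$, $m_2m_3$ and $m_3m_1$ is at most $-\varepsilon^2+2\delta+8\delta$. Their product is a square, so they are not all negative. Hence $\delta\ge\varepsilon^2/10$. ∎

### 4.3 The path on five parties

The *five-path* has parties $X,A,B,C,Z$ in this order. Consecutive parties share the sources $\xi,\alpha,\gamma,\xi'$, respectively.

**Lemma 6.** *The five-path with binary outputs has $\mathrm{err}_n=\Omega(1/n^2)$.*

*Proof.* Let $X=\xi$ and $Z=\xi'$ be bits. Let $\alpha=(\sigma,r)$ and $\gamma=(\tau,t,t')$, where $\sigma,\tau$ are bits and $r,t,t'$ are signs. Set
$$A=r(-1)^{\sigma X},\qquad C=t(-1)^{\tau Z},\qquad B=\begin{cases}rt&\text{if }\sigma=\tau,\\ t'&\text{otherwise.}\end{cases}$$
Take $\chi_\alpha=\mathrm i(-1)^\sigma$ and $\chi_\gamma=-\mathrm i(-1)^\tau$. Each of the events $\sigma=\tau=0$ and $\sigma=\tau=1$ gets weight $(1+\varepsilon^2)/4$, so
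$$P_\varepsilon(x,a,b,c,z)=\tfrac1{32}\Bigl(1+abc\,\tfrac{1+\varepsilon^2}{2}\,\mathbf 1_{x=z}\Bigr).$$
This is real, and Lemma 4(a) applies.

We now follow [2]. In any strategy, let $a_x=\mathbb E[A\mid X=x,\alpha]$ and $c_z=\mathbb E[C\mid Z=z,\gamma]$. Then $\mathbb E[ABC\mid x,z]=\mathbb E[a_xBc_z]$. Hence the two numbers
$$I_\pm=\mathbb E\Bigl[\frac{a_0\pm a_1}{2}\,B\,\frac{c_0\pm c_1}{2}\Bigr]$$
are functions of the output distribution. These functions are Lipschitz near $P_\varepsilon$, uniformly in $\varepsilon$.

Let $p=\mathbb E|a_0+a_1|/2$ and $q=\mathbb E|c_0+c_1|/2$. Then $|I_+|\le pq$ and $|I_-|\le(1-p)(1-q)$, so $|I_+I_-|\le1/16$. For $P_\varepsilon$, both numbers equal $(1+\varepsilon^2)/4$. Its distance from the compatible set is therefore $\Omega(\varepsilon^2)$. ∎

To reach $1/n$, we hide the biased quantities by splitting them into three shares.

**Lemma 7.** *The five-path with alphabets of sizes $3,6,74,6,3$ has $\mathrm{err}_n=\Omega(1/n)$.*

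*Proof.* Let $\omega=\exp(2\pi\mathrm i/3)$. For $a\in\mathbb Z_3^3$, write $\Sigma a=a_1+a_2+a_3$.

**The distribution.** Let $X=\xi$ and $Z=\xi'$ be uniform in $[3]$. Let $\alpha=(j,a)$ and $\gamma=(k,c)$ be uniform in $\{0,1\}\times\mathbb Z_3^3$. The other outputs are $A=(j,a_X)$, $C=(k,c_Z)$ and $B=(j,k,b)$, where
$$b=\begin{cases}a+c&\text{if }j=k,\\ a-c&\text{if }j\ne k\text{ and }\Sigma a=\Sigma c,\\ \bot&\text{otherwise.}\end{cases}$$
Thus $B$ has $2\cdot27+2\cdot10=74$ values. Take $\chi_\alpha=\omega^{\Sigma a}$ and $\chi_\gamma=\omega^{-\Sigma c}$.

**It passes the test.** Fix $X,Z,j,k$ and a coordinate $\ell\notin\{X,Z\}$. Add $1$ to $a_\ell$. At the same time, add $-1$ to $c_\ell$ if $j=k$, and $+1$ otherwise. This bijection preserves all outputs, and multiplies each of $\chi_\alpha,\chi_\gamma$ by a nontrivial cube root of unity. So both have conditional mean zero given $O$.

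The conditional mean of $\chi_\alpha\chi_\gamma$ given $O$ is:

- $0$ if $j=k$, by the same bijection;
- $1$ if $j\ne k$ and $b\ne\bot$;
- $-1/2$ if $b=\bot$, since $\Sigma a-\Sigma c$ is then uniform on $\{1,2\}$.

Hence $P_\varepsilon$ is real, and Lemma 4(b) applies. Under $P_\varepsilon$, the tuple $(X,Z,j,k)$ is uniform. Given this tuple, $b$ is uniform on $\mathbb Z_3^3$ if $j=k$, and $\Pr[b\ne\bot]=(1+\varepsilon^2)/3$ if $j\neq k$.

**It is far from compatible.** Consider a strategy at distance $\delta$ from $P_\varepsilon$. We may assume $\delta\le1/18$.

For each $x\in[3]$, draw an independent copy of $\xi$ conditioned on $X=x$. Let $(j_x,a_x)$ be the answer of $A$ to this copy and to $\alpha$. Define $(k_z,c_z)$ in the same way. The two families are independent of each other. For each $x,z$, the law of $((j_x,a_x),B,(k_z,c_z))$ is within $O(\delta)$ of $P_\varepsilon(\cdot\mid x,z)$.

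Write $B=(j,k,b)$ and apply this with $x=z=1,2,3$. Except with probability $O(\delta)$, the following all hold:

- $j_x=j$ and $k_x=k$ for every $x$;
- if $j=k$, then $b=a+c$;
- if $j\ne k$ and $b\ne\bot$, then $\Sigma a=\Sigma c$.

For $g\in\{0,1\}$, let $u_g=\mathbb E[\mathbf 1_{j_1=g}\,\omega^{\Sigma a}]$ and $v_g=\mathbb E[\mathbf 1_{k_1=g}\,\omega^{\Sigma c}]$. By independence,
$$u_gv_g=\mathbb E[\mathbf 1_{j=k=g}\,\omega^{\Sigma b}]+O(\delta)=O(\delta).$$
On the other hand, $\mathbf 1_{\Sigma a=\Sigma c}=(1+2\operatorname{Re}\omega^{\Sigma a-\Sigma c})/3$. The third property therefore gives
$$\tfrac13\Bigl(\tfrac14+2\operatorname{Re}(u_g\overline{v_{1-g}})\Bigr)\ge\tfrac{1+\varepsilon^2}{12}-O(\delta).$$
So $|u_0v_1|$ and $|u_1v_0|$ are both at least $\varepsilon^2/8-O(\delta)$. Their product equals $|u_0v_0|\,|u_1v_1|=O(\delta^2)$. It follows that $\delta=\Omega(\varepsilon^2)=\Omega(1/n)$. ∎

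### 4.4 Larger networks

**Definition (Containment).** A network $\mathcal N$ *contains* a network $\mathcal M$ if the parties $p$ of $\mathcal M$ can be assigned disjoint nonempty sets $U_p$ of parties of $\mathcal N$ with the following property. A set $R$ lies within a source of $\mathcal M$ if and only if $\bigcup_{p\in R}U_p$ lies within a source of $\mathcal N$.

**Lemma 8.** *Suppose that $\mathcal N$, with party set $V$, contains $\mathcal M$, and that each party in $U_p$ has at least as many letters as $p$. Then*
$$\mathrm{err}_n(\mathcal N)\ge\frac{\mathrm{err}_n(\mathcal M)}{1+2|V|}.$$

*Proof.* Let $P$ pass order $n$ for $\mathcal M$. Define $\tilde P$ by letting all parties in $U_p$ output the letter of $p$, and all other parties a constant.

For each source $s$ of $\mathcal M$, choose a source of $\mathcal N$ containing $\bigcup_{p\in s}U_p$, and read the index of $s$ from it. This turns a random table for $P$ into one for $\tilde P$. So $\tilde P$ passes order $n$.

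Now take a strategy for $\mathcal N$ at distance $\delta$ from $\tilde P$. Replacing surplus letters by a fixed one, we may assume that the parties in $U_p$ use the alphabet of $p$. They all agree, except with probability at most $\delta$.

Fix $v_p\in U_p$. Split the sources that do not contain $U_p$ into at most $|U_p|$ groups, each unseen by some member of $U_p$. Resampling one group leaves that member's output unchanged, so it changes the output of $v_p$ with probability at most $2\delta$. Resample the groups in turn, and then fix suitable new values. This gives a function $g_p$ of the sources containing $U_p$ that differs from the output of $v_p$ with probability at most $2|U_p|\delta$.

For each source of $\mathcal N$, the parties $p$ whose function $g_p$ reads it lie within one source of $\mathcal M$. The law of $(g_p)_p$ is thus compatible with $\mathcal M$. It is within distance $(1+2|V|)\delta$ of $P$. ∎

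## 5 When inflation stops

We show that cycles and the five-path are the only obstructions to termination.

### 5.1 Networks that are not tame

**Lemma 9.** *A network that is not tame contains a cycle or the five-path.*

*Proof.* If (T1) fails, take a minimal clique that lies in no source. It has at least three parties, and any partition of it into three nonempty sets exhibits the $3$-cycle. If the graph has an induced cycle of length at least four, its vertices exhibit a cycle.

Assume that neither happens, so that (T2) fails for some non-adjacent $a,c$. They have common neighbours $b,b'$, possibly equal, and there are parties
$$x\in N[a]\setminus N[b],\qquad z\in N[c]\setminus N[b'].$$
There is no induced $4$-cycle. Hence $b$ and $b'$ are equal or adjacent, $x$ is not adjacent to $c$, and $z$ is not adjacent to $a$. In particular, $x$ and $z$ are distinct and lie outside $\{a,b,b',c\}$.

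Suppose that $x$ and $z$ are adjacent. The cycle $x,a,b,c,z$ needs a chord, which can only be $bz$. Likewise $b'x$ is an edge. Then $b\ne b'$, and $x,b',b,z$ is an induced $4$-cycle, a contradiction.

So $x$ and $z$ are not adjacent. By (T1), the sets $\{x\},\{a\},\{b,b'\},\{c\},\{z\}$ exhibit the five-path. ∎

### 5.2 Tame networks

We first find a clique for which the rest of the network acts as a collection of inputs.

**Lemma 10.** *A nonempty graph $G$ satisfying (T2) has a nonempty clique $K$ with the following property. Each vertex of $K$ is adjacent to all or to none of each component of $G-K$.*

*Proof.* Start with $K=\{k_1\}$, where $N[k_1]$ is maximal under inclusion. While some $u\notin K$ is adjacent to a vertex $k\in K$ that does not dominate it, add $u$ to $K$, and call $k$ its *witness*.

We claim that $K$ remains a clique. Otherwise, at the first step where this fails, let $k'$ be the earliest member of $K$ that is not adjacent to $u$. The witness $k$ is a common neighbour of $u$ and $k'$, and it does not dominate $u$. By (T2), all common neighbours of $u$ and $k'$ dominate $k'$.

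If $k'=k_1$, then $N[k]$ strictly contains $N[k_1]$, which is impossible. If $k'\neq k_1$, the witness of $k'$ is an earlier member of $K$, so it is adjacent to $u$. It is then a common neighbour that does not dominate $k'$, again a contradiction.

When the process stops, each $k\in K$ dominates all its neighbours outside $K$. Adjacency to $k$ therefore spreads through every component of $G-K$ that $k$ touches. ∎

The next proof extends the familiar construction of a hidden variable from a joint distribution of the answers to all inputs [5].

**Lemma 11.** *In a tame network, $\mathrm{err}_n=0$ for all $n\ge D$.*

*Proof.* We use induction on the number of parties. Let $P$ pass order $n$. Take $K$ from Lemma 10, and let $C_1,\dots,C_m$ be the components of $G-K$. If $m=0$, all parties share a source by (T1), and every distribution is compatible. Assume $m\ge1$. Each source meets at most one component.

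**The components.** The restriction of the network to $C_h$ is tame, and the marginal $P_h$ on $C_h$ passes order $n$ for it. By induction, $P_h$ is compatible.

Swap the indices $1$ and $2$ on all sources meeting $C_h$. This exchanges the first two diagonal outcomes of $C_h$, and fixes those of the other components. Distinct diagonal entries are independent, so under $P$ the outcome of $C_h$ is independent of the other components taken together. As this holds for each $h$, the components are mutually independent.

**The clique.** List the support of $P_h$ as $o_h^1,\dots,o_h^n$, with repetitions if needed. Let $E$ be the event that, for all $h$ and $i$, the $i$-th diagonal outcome of $C_h$ is $o_h^i$. Its probability is $\prod_{h,i}P_h(o_h^i)>0$.

For $\bar\imath\in[n]^m$, let $e(\bar\imath)$ be the entry with index $i_h$ on the sources meeting $C_h$, and index $1$ on all remaining sources. We claim that, given $E$, the outcome $T(e(\bar\imath))$ has law
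$$P\bigl(\,\cdot\mid C_h\text{ outputs }o_h^{i_h}\text{ for every }h\bigr).\tag{5}$$
To see this, swap $1$ and $i_h$ on the sources meeting $C_h$, for each $h$. The entry $e(\bar\imath)$ becomes the first diagonal entry. The event $E$ becomes the condition in (5) on that entry, together with conditions on the other diagonal entries. Those entries are independent of the first, which proves the claim.

**The strategy.** By (T1), some source contains $K$. Let it carry a table drawn conditionally on $E$.

Independently, run a strategy for each $P_h$. A source of that strategy, together with the neighbours of $C_h$ in $K$, forms a clique. By (T1), its variable can be placed on a source that all these parties see.

Each $k\in K$ can now compute the outcome of every component $C_h$ adjacent to it, and find the first index $i_h$ that lists this outcome. It outputs its own coordinate of $T(e(\bar\imath))$. This is well defined, because $k$ sees no source meeting any other component. The components have the correct joint law, and by (5) the clique has the correct conditional law. So the strategy produces $P$. ∎

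### 5.3 The classification

Lemmas 5 to 9 combine into the following lower bounds.

**Corollary 12.** *If a network is not tame, then $\mathrm{err}_n=\Omega(1/n^2)$. If it also contains a cycle, or all its alphabets have at least $74$ letters, then $\mathrm{err}_n=\Omega(1/n)$.*

Together with Theorem 2 and Lemma 11, this proves our second main result.

**Theorem 13.** *For every network and every choice of alphabets, the inflation hierarchy is exact at some finite order if and only if the network is tame. In that case order $D$ suffices. Otherwise $\mathrm{err}_n=\Theta(1/n)$, provided that the network contains a cycle or all alphabets have at least $74$ letters.*

## 6 Further examples

**Bell scenarios.** Let several parties share one source, and let each share another source with its own extra party, who supplies its input. The extra parties are dominated by their neighbours, so the network is tame. The path on four parties is the smallest interesting case. The path on five is no longer tame.

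**Overlapping triples.** The network with sources $\{1,2,3\}$, $\{2,3,4\}$, $\{3,4,5\}$ is tame. Add a sixth party and the source $\{4,5,6\}$. The graph still has no induced path on five vertices and no induced cycle longer than a triangle. However, (T2) fails for parties $2$ and $5$, so no finite order is exact.

**All but one.** Take $k\ge3$ parties, and give a source to every set of $k-1$ of them. Every proper subset of the parties can produce any distribution. Yet the network contains the $3$-cycle, and its error is $\Theta(1/n)$ even with binary outputs.

**A question.** The rate remains undetermined only for networks that contain the five-path, contain no cycle, and have a small alphabet. Our proof of the bound $\Omega(1/n)$ for the path needs extra letters to hide the complex weights.

> **Question.** Does the five-path with binary outputs have $\mathrm{err}_n=\Theta(1/n^2)$?

## A Standard tools

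**Carathéodory's theorem.** A point in the convex hull of a subset of a $d$-dimensional affine space is a convex combination of at most $d+1$ points of that subset.

**Danskin's theorem [4].** Let $Y$ be compact, let $g:Y\to\mathbb R^d$ and $c:Y\to\mathbb R$ be continuous, and let $\Phi(\theta)=\min_{y\in Y}(\langle\theta,g(y)\rangle+c(y))$. If the minimiser $y^*$ at $\theta$ is unique, then $\Phi$ is differentiable at $\theta$, with gradient $g(y^*)$.

## B Proof of Proposition 3

Fix a table and $\theta\in\Theta$. For distinct slices $u,u'$, counting entries gives
$$\sum_{e\ni u}|x_e|\le\eta,\qquad\sum_{e\ni u,u'}|x_e|\le\frac\eta n,\qquad\sum_e|x_e|\le\eta n.\tag{6}$$
Recall that $\eta=1/(12L)$. We use two elementary facts throughout. On $[-1,1]$, the exponential is bounded by $3$ and is $3$-Lipschitz. On $[-1/2,1/2]$, the function $\log(1+t)$ is $2$-Lipschitz.

**The minimiser.** Define a map $\Gamma$ on $Y$ by
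$$\Gamma(y)_u=-\log(1+t_u),\qquad t_u=\sum_{e\ni u}x_e\exp\bigl(y(e-u)\bigr).$$
By (6), we have $|t_u|\le3\eta$, so $\Gamma$ maps $Y$ into itself. In the supremum norm, its Lipschitz constant is at most $2\cdot\eta\cdot3L=1/2$. It therefore has a unique fixed point $y^*$.

As a function of $y_u$ alone, the expression in (2) is $(1+t_u)\exp(y_u)-y_u$ plus a constant. Its unique minimum is at $\Gamma(y)_u$, which lies in the allowed interval. So every minimiser of (2) is a fixed point of $\Gamma$, and equals $y^*$.

**Positivity.** For $U\subseteq\mathcal S$, let $M(U)$ be the sum defining $M_\theta$, restricted to matchings inside $U$. As in [7], for $u\in U$ we have
$$M(U)=M(U-u)+\sum_{u\in e\subseteq U}x_e\,M(U\setminus e).$$
We show by induction on $|U|$ that $M(U)>0$, and that
$$\rho_u(U)=\log\frac{M(U-u)}{M(U)}$$
satisfies $|\rho_u(U)|\le1/L$. We start from $M(\emptyset)=1$.

For an entry $e=\{u,u_1,\dots,u_{L-1}\}\subseteq U$, telescoping gives
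$$R_e(U):=\frac{M(U\setminus e)}{M(U-u)}=\exp\sum_{j=1}^{L-1}\rho_{u_j}\bigl(U\setminus\{u,u_1,\dots,u_{j-1}\}\bigr).\tag{7}$$
By induction, the exponent lies in $[-1,1]$. Hence $|\sum_ex_eR_e(U)|\le3\eta\le1/4$. So $M(U)>0$, and
$$\rho_u(U)=-\log\Bigl(1+\sum_{u\in e\subseteq U}x_eR_e(U)\Bigr)\tag{8}$$
has absolute value at most $6\eta\le1/L$.

**Removing one slice has little effect.** We claim that, for distinct $u,u'\in U$,
$$|\rho_u(U)-\rho_u(U-u')|\le\frac1{Ln}.\tag{9}$$
We use induction on $|U|$ again, and compare the sums in (8) for $U$ and $U-u'$.

By (6), the entries containing $u'$ contribute at most $3\eta/n$. For every other entry, the two exponents in (7) differ by at most $1/n$, by induction. Those entries contribute at most another $3\eta/n$. The two logarithms therefore differ by at most $12\eta/n=1/(Ln)$, as claimed.

**Comparison with the fixed point.** Let $\rho=(\rho_u(\mathcal S))_u\in Y$. By (9), removing at most $L$ other slices changes $\rho_u$ by at most $1/n$. Equations (7) and (8), with $U=\mathcal S$, then give
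$$\|\rho-\Gamma(\rho)\|_\infty\le2\cdot\eta\cdot\frac{3L}{n}=\frac1{2n}.$$
Since $\Gamma$ contracts by a factor $1/2$, it follows that $\|\rho-y^*\|_\infty\le1/n$.

Now $\log(M(\mathcal S\setminus e)/M(\mathcal S))$ telescopes into $L$ terms, each within $2/n$ of the corresponding coordinate of $y^*$. Therefore
$$\Bigl|\frac{M(\mathcal S\setminus e)}{M(\mathcal S)}-\exp(y^*(e))\Bigr|\le\frac{6L}{n}.\tag{10}$$

**Conclusion.** All of the above applies to $t\theta$ for $t\in[0,1]$. Write $M_t$ and $y_t^*$ for the corresponding objects, and keep $x_e$ for the coefficients at $\theta$. Direct differentiation and Danskin's theorem give
$$\frac{d}{dt}\bigl(\log M_t(\mathcal S)-\Phi(t\theta)\bigr)=\sum_ex_e\Bigl(\frac{M_t(\mathcal S\setminus e)}{M_t(\mathcal S)}-\exp(y_t^*(e))\Bigr).$$
By (6) and (10), this has absolute value at most $\eta n\cdot6L/n=1/2$. Both $\log M_t(\mathcal S)$ and $\Phi(t\theta)$ vanish at $t=0$. Hence $|\log M_\theta-\Phi(\theta)|\le1/2$. ∎
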